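\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,mathtools}
\usepackage[margin=2.6cm]{geometry}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\F}{\mathcal F}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\li}{li}

\title[Large numerators in $K/n=1/x+1/y+1/z$]{The exponent $3+\log 7$ for the numerators in the equations $K/n=1/x+1/y+1/z$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Let $E_K(N)$ count the integers $2\le n\le N$ such that $K/n$ is not a sum of three unit fractions. Trybushnyi's bound
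$E_K(N)\le N\exp(-c((\log N)^3/K)^{1/4})$ shows that such $n$ are rare when $K=o((\log N)^3)$. We prove that they stay
rare up to $K=(\log N)^{3+\log7-\eps}$, where $3+\log7=4.9459\ldots$. More precisely, for $0\le\beta\le1$,
\[
E_K(N)\le N(\log N)^{-(1-\beta+\beta\log\beta)+o(1)}\qquad\text{if }4\le K\le(\log N)^{3+\beta\log7}.
\]
This follows from one inequality that also contains the earlier bound, apart from constants. The gain comes from the
seven ways of distributing a prime factor of $n$ among the three denominators. We also show that $4/n$ has at least
$(\log n)^{3+\log7-\eps}$ representations for almost all $n$; the previous exponent was $\log6$. The bounds for $E_K(N)$
are sharp for the family of identities that we use. We do not prove a matching lower bound for $E_K(N)$ itself, and we
do not improve the exponent $3/4$ for fixed $K$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

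For integers $K\ge4$ and $n\ge1$, let $R_K(n)$ be the number of solutions of
\begin{equation}\label{eq:ES}
\frac Kn=\frac1x+\frac1y+\frac1z,\qquad x,y,z\in\mathbb Z_{>0}.
\end{equation}
An \emph{exception} is an $n$ with $R_K(n)=0$, and $E_K(N)$ is the number of exceptions in $[2,N]$. The conjectures of
Erd\H{o}s--Straus and of Sierpi\'nski say that $E_4$ and $E_5$ vanish, and that of Schinzel says that each $E_K$ is
bounded; see \cite{ET,PW} for the history.

An upper bound for $E_K(N)$ has two aspects: the saving for fixed $K$, and the range of $K$ in which there is a saving.
Vaughan \cite{Vaughan} saved a factor $\exp(c_K(\log N)^{2/3})$. Pomerance and Weingartner \cite[Theorem~1.3]{PW} made
the dependence on $K$ explicit for $K\le(\log N)^2$. For $K=4$, Dahan \cite{Dahan} reached the exponent $5/7$, up to a
power of $\log\log N$. The best result so far in both aspects is that of Trybushnyi \cite[Theorem~1.1]{Try}:
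\begin{equation}\label{eq:Try}
E_K(N)\le N\exp\Bigl(-c\Bigl(\frac{(\log N)^3}K\Bigr)^{1/4}\Bigr)\qquad\bigl(4\le K\le c'(\log N)^3\bigr)
\end{equation}
for large $N$, with explicit $c,c'>0$. In the other direction, the proof of \cite[Theorem~3.1]{PW} shows that most
primes in $(N/2,N]$ are exceptions when $(\log N)^3(\log\log N)^3\le K\le(\log N)^4$. On this basis \cite{Try} describes
$(\log N)^3$ as the natural limit for $K$. We show that the exceptions have density zero far beyond this point.

\subsection{The result}
Throughout the paper
\[
\ell=\log\log N,\qquad\lambda=\frac{(\log N)^3}K,\qquad Q(\beta)=1-\beta+\beta\log\beta .
\]
The function $Q$ decreases from $Q(0)=1$ to $Q(1)=0$. We write $\Phi$ for the standard normal distribution function.

\begin{theorem}\label{thm:A}
There are absolute constants $\delta>0$ and $N_0$ such that the following hold.
\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
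\item Let $N\ge N_0$ and $4\le K\le(\log N)^{3+\log7}$. Define $\beta\in[0,1]$ by
$\max(K,(\log N)^3)=(\log N)^{3+\beta\log7}$. Then
\[
E_K(N)\le\frac N{(\log N)^{Q(\beta)}}\exp\Bigl(-\delta\Bigl(\frac{(\log N)^3}K\Bigr)^{1/4}+6(\log\ell)^2\Bigr).
\]
\item Fix $\eta\in\mathbb R$. Uniformly for $4\le K\le(\log N)^{3+\log7}\,7^{\eta\sqrt\ell}$, we have
$E_K(N)\le(\Phi(\eta)+o(1))N$ as $N\to\infty$.
\end{enumerate}
\end{theorem}

The factor $\exp(6(\log\ell)^2)$ is $(\log N)^{o(1)}$. For $K\le(\log N)^3$, part (a) is therefore \eqref{eq:Try}, with
another constant, multiplied by $(\log N)^{-1+o(1)}$. This extra factor matters once $\lambda=o(\ell^4)$. For larger $K$
no bound $E_K(N)=o(N)$ was known. As an example, (a) gives $E_K(N)\le N(\log N)^{-1/7}$ for large $N$ and all
$K\le(\log N)^4$. With the lower bound of \cite{PW} it gives
\[
E_K(N)=N(\log N)^{-1+o(1)}\qquad\text{for }(\log N)^3\ell^3\le K\le(\log N)^{3+o(1)}.
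\]

The method also counts solutions, and it treats all numerators at once. The admissible range of $K$ is governed by the
number $\omega(n)$ of distinct prime factors of $n$.

\begin{theorem}\label{thm:B}
Let $A,\eps>0$. For all but $O_{A,\eps}(N(\log N)^{-A})$ integers $n\le N$,
\[
R_K(n)\ge\frac{7^{\omega(n)}(\log N)^{3-\eps}}K\qquad\text{for every $K$ with }4\le K\le7^{\omega(n)}(\log N)^{3-\eps}.
\]
\end{theorem}

\begin{corollary}\label{cor:all}
Let $\eps>0$. For all $n$ in a set of density $1$, every fraction $K/n$ with $4\le K\le(\log n)^{3+\log7-\eps}$ is a sum
of three unit fractions, and $R_4(n)\ge(\log n)^{3+\log7-\eps}$. Moreover
$\sum_{n\le N}R_4(n)\ge N(\log N)^{9-o(1)}$.
\end{corollary}

For almost all $n$, the previous lower bounds for $R_4(n)$ had the exponents $\frac12\log3$ \cite[Theorem~1.8]{ET} and
$\log6$ \cite[Theorem~3]{EP}. For the sum, Heath-Brown had obtained $\gg N(\log N)^6$; see \cite[\S1]{ET}. For primes we
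get the following.

\begin{corollary}\label{cor:primes}
Let $N\ge N_0$, $K\ge4$, and let $k$ be an integer with $1\le k\le\delta\lambda^{1/4}$. The number of primes $p\le N$ with
$R_K(p)\le\delta\lambda/k^3$ is $O(ke^{-k}N/\log N)$. In particular, if $K=o((\log N)^3)$, then only $o(N/\log N)$ primes
$p\le N$ are exceptions.
\end{corollary}

We expect the exponents $3+\log7$ and $Q(\beta)$ to be the true ones. We prove this only for the family of identities
used here (Proposition~\ref{prop:barrier}). For fixed $K$, Theorem~\ref{thm:A} does not improve on \eqref{eq:Try}.

\subsection{The strategy}
The bounds of \cite{Vaughan,PW,Dahan,Try} come from Type~II solutions, in which $n$ divides two of the denominators.
We write $n=mr$ with $m$ small and squarefree, and treat only $r$ in this way. There are three ingredients.

\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item \emph{Seven places for a prime} (\S\ref{sec:events}). Each prime of $m$ can be assigned to any non-empty subset
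of the three denominators. The resulting parametrization is that of Heath-Brown \cite{HB} for Cayley's cubic; see also
Elsholtz and Planitzer \cite[\S5]{EP}. We show that the $7^{\omega(m)}$ assignments give distinct residue classes for
$r$, so that their masses add.
\item \emph{One large prime in each modulus} (\S\S\ref{sec:events} and~\ref{sec:sieve}). Our moduli are products $sq$
with $q$ a large prime. Classes with the same $q$ are disjoint. Once $r$ is fixed modulo the cofactors $s$, different
$q$ act independently. This device, with the Bombieri--Vinogradov theorem to supply the primes $q$, is due to Dahan
\cite{Dahan}, whose cofactors are rough and much smaller than any power of $q$.
\item \emph{The mass for each individual $r$} (\S\ref{sec:mass}). We let $s$ range up to a power of $q$, and take one
parameter of the identity much longer than $s$. The conditional mass can then be estimated for each $r$ separately. So
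we can centre a high moment at this mass, and no cluster expansion is needed.
\end{enumerate}

\emph{The balance.} With moduli of size $e^{O(L)}$, the mass is about $7^{\omega(m)}L^3/K$. A moment of order $2k$ saves
a factor $e^k$, provided that $k$ is at most a constant times the mass and $kL\ll\log N$. For $m=1$ this is the balance
of \cite{Try}, and it gives a second proof of \eqref{eq:Try} with unspecified constants. For $k\approx\ell^2$ we can put
nearly all prime factors of $n$ into $m$. A typical $n$ has $7^{\omega(n)}=(\log N)^{\log7+o(1)}$, which explains the
new range.

\subsection{Organization and conventions}
Sections~\ref{sec:events}--\ref{sec:sieve} treat one fixed $m$. Section~\ref{sec:level} passes to all $n\le N$, and
\S\ref{sec:proofs} proves the results above. Section~\ref{sec:disc} discusses their sharpness.

The letters $p,q$ denote primes, $\tau$ is the divisor function, and $\Omega(n)$ counts prime factors with multiplicity.
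We write $\omega_K(n)$ for the number of primes that divide $n$ but not $K$. Implied constants are absolute unless a
subscript says otherwise. We use Mertens' estimates freely, including the consequence
$w/\varphi(w)\ll\log(\omega(w)+2)\ll\log\log(3w)$. Because of the Bombieri--Vinogradov theorem, our $N_0$ is not
explicit.

\section{Patterns and events}\label{sec:events}

\begin{lemma}[Seven factors]\label{lem:id}
Let $n=n_1n_2n_3n_{12}n_{13}n_{23}n_{123}$ with positive integer factors, and let $a,c,f\ge1$ be integers with
\begin{equation}\label{eq:cong}
Kac\mid n_2f+n_1n_3n_{13},\qquad f\mid n_3n_{23}a+n_1n_{12}c .
\end{equation}
Let $d$ and $b$ be the first and the second quotient. Then \eqref{eq:ES} holds with
\[
x=bcd\,n_1n_{12}n_{13}n_{123},\qquad y=acd\,n_2n_{12}n_{23}n_{123},\qquad z=abd\,n_3n_{13}n_{23}n_{123},
\]
and $Ky-n=n_2^2n_{12}n_{23}n_{123}f$.
\end{lemma}

\begin{proof}
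Multiply $Kacd=n_2f+n_1n_3n_{13}$ by $b$ and substitute the value of $bf$:
\begin{equation}\label{eq:torsor}
Kabcd=n_2n_3n_{23}\,a+n_1n_3n_{13}\,b+n_1n_2n_{12}\,c .
\end{equation}
Division by $abcdn$ gives \eqref{eq:ES}. Also $Ky-n=n_2n_{12}n_{23}n_{123}(Kacd-n_1n_3n_{13})$, and the bracket equals
$n_2f$.
\end{proof}

The Type~II identity is the case $n=n_{12}$. Until the end of \S\ref{sec:sieve} we fix $B\ge1$ and assume that
\begin{equation}\label{eq:standing}
L\ge L_0(B),\qquad Z=e^L,\qquad4\le K\le L^B,\qquad m\le Z\text{ is squarefree},\qquad\gcd(m,K)=1,
\end{equation}
where $L_0(B)$ is sufficiently large. In particular $K\le Z$.

\emph{Patterns.} A \emph{pattern} $\sigma$ is an ordered factorization $m=m_1m_2m_3m_{12}m_{13}m_{23}m_{123}$. There are
$7^{\omega(m)}$ patterns. To each we attach four divisors of $m$:
\[
g=m_3m_{23},\qquad h=m_1m_{12},\qquad g'=m_1m_3m_{13},\qquad h'=m_2 .
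\]
A prime dividing $m_S$ has the following exponents in $g/h$ and $g'/h'$.
\[
\begin{array}{c|rrrrrrr}
S&1&2&3&12&13&23&123\\\hline
g/h&-1&0&1&-1&0&1&0\\
g'/h'&1&-1&1&0&1&0&0
\end{array}
\]
The seven columns are distinct, so the two fractions determine $\sigma$.

\begin{definition}\label{def:F}
Let $\F$ be the set of tuples $t=(\sigma,a,c,s,q)$, where $\sigma$ is a pattern, the positive integers $a,c,s$ satisfy
\begin{equation}\label{eq:acs}
Z^3<a\le Z^4,\qquad c,s\le Z,\qquad\gcd(a,c)=\gcd(acs,m)=\gcd(s,Kac)=1,
\end{equation}
and $q$ is a prime with
\begin{equation}\label{eq:q}
Z^{20}<q\le Z^{40},\qquad Kac\mid h'sq+g'.
\end{equation}
For $r\in\mathbb Z$ put $\Lambda_t(r)=ga+hcr$. We say that $t$ is \emph{active} at $r$ if $s\mid\Lambda_t(r)$, and that
$t$ \emph{holds} at $r$ if $sq\mid\Lambda_t(r)$. Put
\[
X(r)=\#\{t\in\F:\ t\text{ holds at }r\},\qquad\mu(r)=\sum_{t\in\F\text{ active at }r}\frac1q .
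\]
We call $\mu(r)$ the \emph{mass} at $r$.
\end{definition}

Since $\gcd(hc,sq)=1$, a tuple is active on one class modulo $s$ and holds on one class modulo $sq$.

\begin{lemma}[One tuple per class]\label{lem:rigid}
Let $t,\tilde t\in\F$ have the same prime $q$. If $q$ divides both $\Lambda_t(r)$ and $\Lambda_{\tilde t}(r)$ for some
$r$, then $t=\tilde t$.
\end{lemma}

\begin{proof}
Eliminating $r$ gives $ga\tilde h\tilde c\equiv\tilde g\tilde ahc\pmod q$. Both sides lie in $[1,Z^7]$, so they are
equal, and $ga/(hc)=\tilde g\tilde a/(\tilde h\tilde c)$. Separating the primes that divide $m$ from the others, we get
$g/h=\tilde g/\tilde h$ and $a/c=\tilde a/\tilde c$. By coprimality $(a,c)=(\tilde a,\tilde c)$.

The congruences in \eqref{eq:q} for $t$ and $\tilde t$ now have the same modulus. Eliminating $q$ gives
$g'\tilde h'\tilde s\equiv\tilde g'h's\pmod{Kac}$. Both sides lie in $[1,Z^3]$ and $Kac>Z^3$, so again they are equal.
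Separating the primes as before gives $s=\tilde s$ and $g'/h'=\tilde g'/\tilde h'$. By the table, $\sigma=\tilde\sigma$.
\end{proof}

\begin{lemma}[Events give solutions]\label{lem:sol}
If $r\ge1$ and $m\mid v$, then $R_K(vr)\ge X(r)$.
\end{lemma}

\begin{proof}
Let $t$ hold at $r$. Apply Lemma~\ref{lem:id} to $n=vr$ with $f=sq$, $n_{12}=m_{12}r$, $n_{123}=m_{123}v/m$, and
$n_S=m_S$ for the other five $S$. The two conditions \eqref{eq:cong} are $Kac\mid h'sq+g'$ and $sq\mid\Lambda_t(r)$, so we
obtain a solution. It satisfies
\[
\frac{m(Ky-n)}{vr}=m_2^2m_{12}m_{23}m_{123}\,sq .
\]
The largest prime factor of the right side is $q$. So $y$ determines $q$, and by Lemma~\ref{lem:rigid} it determines $t$.
\end{proof}

\section{The mass}\label{sec:mass}

\subsection{Primes in progressions}
For $\gcd(\rho,D)=1$ let $\Pi(D,\rho)$ be the sum of $1/q$ over the primes $Z^{20}<q\le Z^{40}$ with
$q\equiv\rho\pmod D$.

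\begin{lemma}\label{lem:primes}
We have $\Pi(D,\rho)\ll1/\varphi(D)$ for $D\le Z^6$. Call an integer $w\le Z^5$ \emph{bad} if
$\Pi(Kw,\rho)<1/(2\varphi(Kw))$ for some $\rho$ prime to $Kw$. Then $\sum_{w\text{ bad}}\tau(w)/w\ll_BL^{-8}$.
\end{lemma}

\begin{proof}
We use the Brun--Titchmarsh and Bombieri--Vinogradov theorems \cite[Chapters~6 and~17]{IK} in the forms
\[
\pi(x;D,\rho)\ll\frac x{\varphi(D)\log x}\quad(D\le x^{1/3}),\qquad
\sum_{D\le x^{1/3}}\max_{\gcd(\rho,D)=1}\Bigl|\pi(x;D,\rho)-\frac{\li x}{\varphi(D)}\Bigr|\ll_A\frac x{(\log x)^A}.
\]
Partial summation over $Z^{20}\le x\le Z^{40}$ gives the first claim, and also
\[
\sum_{D\le Z^6}\max_{\gcd(\rho,D)=1}\Bigl|\Pi(D,\rho)-\frac{\log2}{\varphi(D)}\Bigr|\ll_BL^{-B-20}.
\]
For bad $w$, the term $D=Kw$ is at least $(\log2-\frac12)/(Kw)$. Hence $\sum_{w\text{ bad}}1/w\ll_BL^{-20}$. Now apply
Cauchy--Schwarz, with $\sum_{w\le Z^5}\tau(w)^2/w\ll L^4$.
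\end{proof}

\subsection{The active triples}
We need two elementary estimates, valid for every $D\ge1$ and every class $\rho$:
\begin{align}
\sum_{\substack{Z^3<a\le Z^4\\a\equiv\rho\ (\mathrm{mod}\ D)}}\frac1a&=\frac LD+O(Z^{-3}),\label{eq:harm}\\
\sum_{\substack{w\le Z\\\gcd(w,D)=1}}\frac{\varphi(w)}{w^2}&\gg\frac{\varphi(D)}D\,L.\label{eq:phi}
\end{align}
The first is a comparison with an integral. For the second, write each $w\le Z$ as $w_1w_2$, where $w_1$ is composed of
primes of $D$ and $\gcd(w_2,D)=1$. Then use $\sum_{w_1}\varphi(w_1)/w_1^2\le D/\varphi(D)$ and
$\sum_{w\le Z}\varphi(w)/w^2\gg L$.

Fix a pattern $\sigma$ and an integer $r$. Let $\T$ be the set of triples $(a,c,s)$ that satisfy \eqref{eq:acs} and
$s\mid ga+hcr$, and let $\nu(a,c)=\#\{s:(a,c,s)\in\T\}$.

\begin{lemma}\label{lem:triples}
\leavevmode
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\displaystyle\sum_{\T}\frac1{\varphi(a)\varphi(c)}\ll\frac{\varphi(K)}KL^3$.
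\item $\displaystyle\sum_{a,c}\frac{\nu(a,c)^2}{ac}\ll L^5$.
\item If $r\ge1$ and $\varphi(r)\ge r/2$, then
$\displaystyle\sum_{\T}\frac1{ac}\gg\frac{\varphi(K)}K\Bigl(\frac{\varphi(m)}m\Bigr)^3L^3$.
\end{enumerate}
\end{lemma}

\begin{proof}
For fixed $c$ and $s$, the condition $s\mid ga+hcr$ puts $a$ in one class modulo $s$, because $\gcd(g,s)=1$.

(a) We have $1/\varphi(a)\ll a^{-1}\sum_{w\mid a}1/w$, and every $w\mid a$ is prime to $s$. By \eqref{eq:harm}, the sum
of $1/\varphi(a)$ for fixed $c,s$ is
\[
\ll\sum_{w\le Z^4}\frac1w\Bigl(\frac L{ws}+Z^{-3}\Bigr)\ll\frac Ls .
\]
Next, $\sum_{c\le Z}1/\varphi(c)\ll L$. Finally the sum of $1/s$ is at most
$\prod_{p\le Z,\,p\nmid K}(1-1/p)^{-1}\ll L\varphi(K)/K$.

(b) For fixed $c,s,s'$, the two congruences put $a$ in one class modulo $\lcm(s,s')\le Z^2$. By \eqref{eq:harm} the sum
is $\ll L^2\sum_{s,s'\le Z}1/\lcm(s,s')\ll L^5$.

(c) Keep only those $s$ with $\gcd(s,Kmr)=1$ and those $c$ with $\gcd(c,ms)=1$. The class of $a$ modulo $s$ is then
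reduced, so the only coprimality condition left in \eqref{eq:acs} is $\gcd(a,cm)=1$. Since $\gcd(cm,s)=1$,
inclusion--exclusion and \eqref{eq:harm} give
\[
\sum_a\frac1a=\frac{\varphi(cm)}{cm}\cdot\frac Ls+O\bigl(\tau(cm)Z^{-3}\bigr)\ge\frac{\varphi(c)\varphi(m)}{2cm}\cdot\frac Ls .
\]
Here the error is $O(Z^{-2})$, as $\tau(cm)\le2Z$, while the main term is $\gg1/Z$. Summing over $c$ by \eqref{eq:phi}
with $D=ms$, we get $\gg(\varphi(m)/m)^2L^2\varphi(s)/s^2$. Now sum over $s$ by \eqref{eq:phi} with $D=Kmr$, and use
$\varphi(Kmr)\ge\varphi(K)\varphi(m)\varphi(r)$.
\end{proof}

\subsection{The two bounds}

\begin{proposition}[Mass]\label{prop:mass}
There are absolute constants $0<\delta_1\le1\le C_1$ with the following property. Put
\[
\mu_0=\delta_1\Bigl(\frac{\varphi(m)}m\Bigr)^3\frac{7^{\omega(m)}L^3}K,\qquad\mu_1=C_1\frac{7^{\omega(m)}L^3}K .
\]
Then $\mu(r)\le\mu_1$ for every $r\in\mathbb Z$, and $\mu(r)\ge\mu_0$ for every $r\ge1$ with $\varphi(r)\ge r/2$.
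\end{proposition}

\begin{proof}
Fix a pattern. For $(a,c,s)\in\T$, both $h's$ and $g'$ are prime to $Kac$. So \eqref{eq:q} restricts $q$ to one reduced
class $\rho$ modulo $Kac$, where $ac\le Z^5$ and $Kac\le Z^6$. The pattern contributes $\sum_\T\Pi(Kac,\rho)$ to $\mu(r)$.

\emph{Upper bound.} By Lemma~\ref{lem:primes}, $\Pi(Kac,\rho)\ll1/(\varphi(K)\varphi(a)\varphi(c))$. By
Lemma~\ref{lem:triples}(a), the contribution is $\ll L^3/K$.

\emph{Lower bound.} By Cauchy--Schwarz and Lemmas~\ref{lem:primes} and~\ref{lem:triples}(b),
\[
\sum_{ac\text{ bad}}\frac{\nu(a,c)}{ac}\le\Bigl(\sum_{w\text{ bad}}\frac{\tau(w)}w\Bigr)^{1/2}
\Bigl(\sum_{a,c}\frac{\nu(a,c)^2}{ac}\Bigr)^{1/2}\ll_BL^{-3/2}.
\]
The sum in Lemma~\ref{lem:triples}(c) is $\gg L^3(\log L)^{-4}$. For $L\ge L_0(B)$, at least half of it therefore comes
from triples with $ac$ not bad. For these, $\Pi(Kac,\rho)\ge1/(2\varphi(Kac))\ge1/(2\varphi(K)ac)$. So the contribution
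is $\gg(\varphi(m)/m)^3L^3/K$.

Summing over the $7^{\omega(m)}$ patterns gives both bounds.
\end{proof}

\section{The sieve weight}\label{sec:sieve}

Put $\delta_0=\delta_1^2/(16C_1)$ and
\begin{equation}\label{eq:kappa}
\kappa=\kappa(m,L)=\frac{\mu_0^2}{16\mu_1}=\delta_0\Bigl(\frac{\varphi(m)}m\Bigr)^6\frac{7^{\omega(m)}L^3}K .
\end{equation}
Thus $16\kappa\le\mu_0\le\mu_1$. An integer is \emph{$Y$-rough} if it has no prime factor $\le Y$. We use Selberg's
weights \cite[Chapter~6]{IK}: for $Y\ge2$ there are reals $\xi_w$, $w\le Y$, with $\xi_1=1$ and $|\xi_w|\le1$, such that
the periodic function
\[
\theta(r)=\Bigl(\sum_{w\mid r,\ w\le Y}\xi_w\Bigr)^2
\]
has mean at most $1/\log Y$. It equals $1$ at $Y$-rough $r$. In particular,
\begin{equation}\label{eq:rough}
\#\{1\le r\le V:\ r\text{ is $Y$-rough}\}\le V/\log Y+Y^2 .
\end{equation}

\begin{proposition}[The sieve]\label{prop:sieve}
Let $k$ be an integer with $1\le k\le\kappa$, let $2\le Y\le Z$, and let $V\ge Z^{104k}$. The number of $Y$-rough
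$1\le r\le V$ with $\varphi(r)\ge r/2$ and $X(r)\le\kappa$ is at most $3e^{-k}V/\log Y$.
\end{proposition}

\begin{proof}
Consider the nonnegative periodic function
\[
W(r)=\theta(r)\Bigl(\frac{X(r)-\mu(r)}{\mu_0/2}\Bigr)^{2k}.
\]
At each $r$ to be counted, $\theta(r)=1$, $\mu(r)\ge\mu_0$ and $X(r)\le\mu_0/2$. So $W(r)\ge1$ there, and it suffices to
bound $\sum_{1\le r\le V}W(r)$.

\emph{The mean.} Let $P=\lcm(1,\dots,\lfloor Z\rfloor)$, and let $r$ be uniformly distributed modulo the product of $P$
and all primes in $(Z^{20},Z^{40}]$. Condition on $r\bmod P$. This fixes $\theta(r)$, the set of active tuples, and
$\mu(r)$. Write $X=\sum_qI_q$, where $I_q$ counts the tuples with prime $q$ that hold at $r$. By Lemma~\ref{lem:rigid},
the active tuples with prime $q$ select distinct classes modulo $q$, and $I_q$ is the indicator of their union. By the
Chinese remainder theorem, the $I_q$ are independent Bernoulli variables. Their means add up to $\mu(r)\le\mu_1$.

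Put $u=(k/\mu_1)^{1/2}\le1$. Since $e^{\pm u}-1\mp u\le u^2$, the conditional expectations satisfy
$\mathbf E\,e^{\pm u(X-\mu)}\le e^{u^2\mu_1}=e^k$. For real $x$ we have $x^{2k}\le(2k/(eu))^{2k}e^{u|x|}$. Therefore
\[
\mathbf E\Bigl(\frac{X-\mu}{\mu_0/2}\Bigr)^{2k}\le2e^k\Bigl(\frac{16k\mu_1}{e^2\mu_0^2}\Bigr)^k
=2\Bigl(\frac k{e\kappa}\Bigr)^k\le2e^{-k}.
\]
This holds for every class modulo $P$. So the mean of $W$ is at most $2e^{-k}/\log Y$.

\emph{Transfer to $[1,V]$.} We have
\[
X(r)-\mu(r)=\sum_{t\in\F}\Bigl(\mathbf 1[sq\mid\Lambda_t(r)]-\frac1q\mathbf 1[s\mid\Lambda_t(r)]\Bigr).
\]
Since $7^{\omega(m)}\le m^3\le Z^3$, we have $\#\F\le Z^{49}$. Also $\mu_0\ge16$. An intersection of residue classes is
empty or a residue class. Hence $W$ is a linear combination of indicators of residue classes, and the absolute values
of its coefficients sum to at most $Y^2(2\#\F)^{2k}\le Z^{100k+2}$. The number of points of a class in $[1,V]$ differs
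by at most $1$ from $V$ times its density. Thus
\[
\sum_{1\le r\le V}W(r)\le\frac{2e^{-k}V}{\log Y}+Z^{100k+2}\le\frac{3e^{-k}V}{\log Y},
\]
because $V\ge Z^{104k}$ and $Z^{4k-2}\ge e^k\log Y$.
\end{proof}

\section{One level and the smooth part}\label{sec:level}

Fix $B\ge1$, let $N$ be large in terms of $B$, and let $4\le K\le(\log N)^B$. Given $Y\ge\log N$, write each $n\le N$ as
$n=vr$, where $r$ is $Y$-rough and $v$ has only prime factors $\le Y$. We call $v$ the \emph{smooth part} of $n$. Sums
over $v$ below run over integers with no prime factor $>Y$.

\begin{proposition}[One level]\label{prop:level}
Let $k$ be an integer with $1\le k\le(\log N)^{4/5}$, and put $L=(\log N)/(208k)$ and $Z=e^L$. Suppose $\log N\le Y\le Z$.
Let $v\le\sqrt N$, and let $m\le Z$ be a squarefree divisor of $v$, prime to $K$, with $k\le\kappa(m,L)$. Then all but at
most
\[
\frac{3e^{-k}N}{v\log Y}
\]
of the $n=vr\le N$ with smooth part $v$ satisfy $R_K(n)\ge X(r)>\kappa(m,L)$.
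\end{proposition}

\begin{proof}
We have $L\ge(\log N)^{1/6}$, so \eqref{eq:standing} holds with $6B$ in place of $B$. A $Y$-rough $r\le N$ has at most
$(\log N)/\log Y$ prime factors, so
\[
\frac{\varphi(r)}r\ge1-\frac{\log N}{Y\log Y}\ge\frac12 .
\]
Apply Proposition~\ref{prop:sieve} with $V=N/v\ge\sqrt N=Z^{104k}$, and then Lemma~\ref{lem:sol}.
\end{proof}

Put $\delta_2=(\delta_0/208^3)^{1/4}$. At the level $L$ of Proposition~\ref{prop:level},
\begin{equation}\label{eq:kappaN}
\kappa(m,L)=\delta_2^4\Bigl(\frac{\varphi(m)}m\Bigr)^6\frac{7^{\omega(m)}\lambda}{k^3}.
\end{equation}
So $m=1$ is allowed whenever $1\le k\le\delta_2\lambda^{1/4}$. Such $k$ also satisfy $k\le(\log N)^{4/5}$.

\begin{lemma}[Smooth parts]\label{lem:smooth}
We have $\sum_v1/v\ll\log Y$. The number of $n\le N$ with smooth part $v>\sqrt N$ is
$\ll N(\log Y)\exp(-(\log N)/(2\log Y))$.
\end{lemma}

\begin{proof}
Put $u=1/\log Y$. For $p\le Y$ we have $p^u=1+O(u\log p)$, so Mertens' estimates give
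$\sum_vv^{u-1}=\prod_{p\le Y}(1-p^{u-1})^{-1}\ll\log Y$. This proves the first claim. The number in the second is at
most $N\sum_{v>\sqrt N}1/v\le N^{1-u/2}\sum_vv^{u-1}$.
\end{proof}

\begin{lemma}[Many small prime factors]\label{lem:rich}
Let $Y=\exp(\ell^{-5}\log N)$. For $n$ with smooth part $v$, put $j(n)=\min(\omega_K(v),\lfloor\ell^2\rfloor)$. All but
$O(Ne^{-\ell^2})$ integers $n\le N$ have $v\le\sqrt N$ and satisfy
\[
7^{j(n)}\lambda\ge\ell^9\quad\Longrightarrow\quad R_K(n)\ge7^{j(n)}\lambda\,\ell^{-7}.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:smooth}, the $n$ with $v>\sqrt N$ number $O(Ne^{-\ell^2})$. Take $k=\lceil\ell^2\rceil$ in
Proposition~\ref{prop:level}; then $Y^{\ell^2}\le Z$. Fix $v\le\sqrt N$ for which $j=j(n)$ satisfies $7^j\lambda\ge\ell^9$.
Let $m$ be the product of $j$ distinct primes that divide $v$ but not $K$. Then $m\le Y^{\ell^2}\le Z$ and
$\varphi(m)/m\gg1/\log\ell$. For large $N$, \eqref{eq:kappaN} gives
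\[
\kappa(m,L)\ge2\cdot7^j\lambda\,\ell^{-7}\ge2\ell^2\ge k .
\]
So the conclusion fails for at most $3e^{-k}N/(v\log Y)$ integers with this smooth part. Sum over $v$ by
Lemma~\ref{lem:smooth}.
\end{proof}

\section{Proofs of the theorems}\label{sec:proofs}

We take $\delta=\delta_2^4$, so that $\delta\le\delta_2/4$. In the proofs of Theorem~\ref{thm:A} and
Corollary~\ref{cor:primes} we use \S\ref{sec:level} with $B=5$.

\begin{proof}[Proof of Theorem~\ref{thm:A}(a)]
Put $k=\lfloor\delta_2\lambda^{1/4}\rfloor$.

\emph{The case $\lambda\ge\ell^5$.} Here $\beta=0$ and $k\ge2\ell$. Apply Proposition~\ref{prop:level} with $m=1$ and
$Y=Z$, and sum over $v\le\sqrt N$. Together with Lemma~\ref{lem:smooth} this gives
\[
E_K(N)\ll Ne^{-k}+N(\log N)e^{-104k}\ll Ne^{-k}\le\frac N{\log N}\,e^{-k/2}.
\]
Since $k/2\ge\delta\lambda^{1/4}$, the claim follows.

\emph{The case $\lambda<\ell^5$.} Take $Y$ as in Lemma~\ref{lem:rich}, and define $J$ by $7^J\lambda=\ell^9$. As
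$\lambda\ge7^{-\beta\ell}$, we have $0<J\le\beta\ell+5\log\ell<\lfloor\ell^2\rfloor$. By Lemma~\ref{lem:rich}, all but
$O(Ne^{-\ell^2})$ exceptions have $v\le\sqrt N$ and $\omega_K(v)<J$.

For each such $v$, the number of exceptions with smooth part $v$ is $\ll e^{-k}N/(v\log Y)$. If $k=0$, this follows from
\eqref{eq:rough}. If $k\ge1$, it is Proposition~\ref{prop:level} with $m=1$; there $Y\le Z$ because $208k\le\ell^5$.

It remains to sum over $v$. For $0<\alpha\le1$,
\[
\sum_{\omega_K(v)<J}\frac1v\le\alpha^{-J}\sum_v\frac{\alpha^{\omega_K(v)}}v
\le\alpha^{-J}\frac K{\varphi(K)}\prod_{p\le Y}\Bigl(1+\frac\alpha{p-1}\Bigr)\ll\alpha^{-J}\ell\,(\log N)^\alpha .
\]
Choose $\alpha=\max(\beta,1/\ell)$. Then $(\log N)^\alpha\le e(\log N)^\beta$ and
$\alpha^{-J}\le(\log N)^{-\beta\log\beta}\exp(5(\log\ell)^2)$. Since $\log Y=\ell^{-5}\log N$, we obtain
\[
E_K(N)\ll Ne^{-\ell^2}+\frac{N\ell^6}{(\log N)^{Q(\beta)}}\exp\bigl(-\delta_2\lambda^{1/4}+5(\log\ell)^2\bigr).
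\]
The first term is smaller than the second, because $\lambda^{1/4}<\ell^{5/4}$. For large $N$, the implied constant times
$\ell^6$ is at most $\exp((\log\ell)^2)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(b)]
Now $\lambda\ge7^{-\ell-\eta\sqrt\ell}$. By Lemma~\ref{lem:rich}, all but $o(N)$ exceptions have
$\omega_K(v)<\ell+\eta\sqrt\ell+5\log\ell$. The average of $\omega(n)-\omega_K(v)$ over $n\le N$ is at most
\[
\sum_{Y<p\le N}\frac1p+\sum_{p\mid K}\frac1p\ll\log\ell .
\]
So this nonnegative difference is at most $\ell^{1/3}$ for all but $o(N)$ integers. Hence all but $o(N)$ exceptions have
$\omega(n)\le\ell+(\eta+o(1))\sqrt\ell$. By the Erd\H{o}s--Kac theorem \cite[\S7.4]{MV}, the number of $n\le N$ with this
property is $(\Phi(\eta)+o(1))N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Put $D=2(A+1)$ and $B=2D+3$, let $N$ be large in terms of $A$ and $\eps$, and take $Y$ as in Lemma~\ref{lem:rich}. We
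discard three sets, each of size $O_{A,\eps}(N(\log N)^{-A})$.
\begin{itemize}[leftmargin=*]
\item The $n$ with $\omega(n)>D\ell$. The bound follows from $\sum_{n\le N}2^{\omega(n)}\ll N\log N$.
\item The $n$ with at least $i=\lceil\eps\ell/4\rceil$ distinct prime factors $>Y$. Their number is at most
$N(\sum_{Y<p\le N}1/p)^i/i!\le N(O(\log\ell)/i)^i$.
\item The $n$ excluded in Lemma~\ref{lem:rich} for some $K\le(\log N)^B$. Their number is $\ll N(\log N)^Be^{-\ell^2}$.
\end{itemize}
Let $n$ be one of the remaining integers, and let $4\le K\le7^{\omega(n)}(\log N)^{3-\eps}$. Then $K\le(\log N)^B$, so
$\omega(K)\ll_B\ell/\log\ell$. Hence $j(n)=\omega_K(v)\ge\omega(n)-\eps\ell/3$. As $\log7<2$,
\[
7^{j(n)}\lambda\ge\frac{7^{\omega(n)}(\log N)^{3-\eps}}K\,(\log N)^{\eps/3}\ge(\log N)^{\eps/3}\ge\ell^9 .
\]
Lemma~\ref{lem:rich} now gives the required bound for $R_K(n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
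Almost all $n\le N$ have $\omega(n)=(1+o(1))\ell$, so the first sentence follows from Theorem~\ref{thm:B} with $\eps/2$
in place of $\eps$. For the second, take $A=40$. We have $\sum_{n\le N}7^{\omega(n)}\gg N(\log N)^6$ and
$\sum_{n\le N}49^{\omega(n)}\ll N(\log N)^{48}$. By Cauchy--Schwarz, the excluded $n$ contribute only
$O_\eps(N(\log N)^4)$ to the first of these sums.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:primes}]
Apply Proposition~\ref{prop:level} with $v=m=1$ and $Y=Z$. By \eqref{eq:kappaN}, $\kappa(1,L)=\delta\lambda/k^3$. So the
number of primes in question is at most $Z+3e^{-k}N/L\ll ke^{-k}N/\log N$.
\end{proof}

\section{Discussion}\label{sec:disc}

\emph{Where $3+\log7$ comes from.} This paragraph is heuristic. If $n$ is squarefree and prime to $K$, every solution of
\eqref{eq:ES} comes from a factorization of $n$ into seven factors and a solution of \eqref{eq:torsor}; see
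\cite[\S5]{EP}. For given $a,b,c$, the right side of \eqref{eq:torsor} should be divisible by $Kabc$ with probability
about $1/(Kabc)$. Summing over $a,b,c\le n^{O(1)}$ and over the factorizations predicts about
$7^{\omega(n)}(\log n)^3/K$ solutions. Theorem~\ref{thm:B} attains this up to a factor $(\log N)^\eps$. The exceptions
should then be essentially the $n$ with $\omega(n)\le\beta\ell$, and $Q(\beta)$ is the exponent of their density.

\emph{A barrier.} For our identities the prediction can be proved. Call $n$ \emph{covered} if \eqref{eq:cong} holds for
some factorization of $n$ and some $a,c,f$ with
\[
\gcd(n_2,Kac)=\gcd(f,n_3n_{23}a)=1,\qquad Kac\le f\le\sqrt{n_{12}} .
\]
Let $E_K^*(N)$ be the number of $2\le n\le N$ that are not covered. By Lemma~\ref{lem:id}, $E_K(N)\le E_K^*(N)$.

\begin{proposition}\label{prop:barrier}
Theorem~\ref{thm:A} holds with $E_K^*$ in place of $E_K$. Moreover, as $N\to\infty$:
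\begin{enumerate}[label=\textup{(\alph*)},leftmargin=*]
\item if $0<\beta<1$ is fixed and $K=\lfloor(\log N)^{3+\beta\log7}\rfloor$, then $E_K^*(N)=N(\log N)^{-Q(\beta)+o(1)}$;
\item if $\eta$ is fixed and $K=\lfloor(\log N)^{3+\log7}\,7^{\eta\sqrt\ell}\rfloor$, then $E_K^*(N)=(\Phi(\eta)+o(1))N$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Upper bounds.} Whenever the proof of Theorem~\ref{thm:A} shows that $n=vr$ is not an exception, it does so by
finding $X(r)\ge1$ in Proposition~\ref{prop:level}. The data in Lemma~\ref{lem:sol} satisfy the two coprimality
conditions above, and $Kac\le f\le Z^{41}$. So $n$ is covered unless $r<Z^{82}$. In that case
$n\le\sqrt N\,Z^{82}<N^{0.9}$, and these $n$ are negligible.

\emph{A weighted count.} For fixed $0<\alpha\le1$ we claim that
\begin{equation}\label{eq:weighted}
\sum_{n\le N\text{ covered}}\alpha^{\Omega(n)}\ll_\alpha\ell\lambda N(\log N)^{7\alpha-1}.
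\end{equation}
Fix the six factors other than $n_{12}$, with product $u$, and put $V=N/u$. For given $a,c$ and $f\le\sqrt V$, the second
condition in \eqref{eq:cong} allows at most one class for $n_{12}$ modulo $f$, and this class is reduced. Shiu's theorem
\cite{Shiu} bounds the sum of $\alpha^{\Omega(w)}$ over the $w\le V$ in a reduced class modulo $f\le\sqrt V$ by
$O_\alpha(V(\log V)^{\alpha-1}/\varphi(f))$. Here $1/\varphi(f)\ll\ell/f$.

The first condition in \eqref{eq:cong} puts $f$ in one class modulo $Kac$. Since $Kac\le f\le V$, the sum of $1/f$ is
$\ll(\log V)/(Kac)$. After summing over $a,c\le V$, the sum over $n_{12}$ is therefore
\[
\ll_\alpha\frac{\ell V(\log V)^{\alpha+2}}K\le\frac{\ell\lambda N(\log N)^{\alpha-1}}u .
\]
Each of the other six factors contributes $\sum_{w\le N}\alpha^{\Omega(w)}/w\ll(\log N)^\alpha$. This proves
\eqref{eq:weighted}.

\emph{The lower bound in (a).} Fix $0<\gamma<\beta$ and take $\alpha=\gamma/7$. By \eqref{eq:weighted}, the number of
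covered $n\le N$ with $\Omega(n)\le\gamma\ell$ is
\[
\ll_\gamma\alpha^{-\gamma\ell}\,\ell\lambda N(\log N)^{\gamma-1}\ll\ell\,7^{-(\beta-\gamma)\ell}\,N(\log N)^{-Q(\gamma)}.
\]
By the Sathe--Selberg formula \cite[\S7.4]{MV}, the number of all $n\le N$ with $\Omega(n)\le\gamma\ell$ is
$N(\log N)^{-Q(\gamma)+o(1)}$. So almost none of them is covered. Let $\gamma\to\beta$.

\emph{The lower bound in (b).} Take $\alpha=1/7$. By \eqref{eq:weighted}, only $O(N/\ell)$ covered $n\le N$ satisfy
$7^{\Omega(n)}\le1/(\lambda\ell^2)$. This inequality has the form $\Omega(n)\le\ell+\eta\sqrt\ell+O(\log\ell)$. By the
Erd\H{o}s--Kac theorem for $\Omega$, it holds for $(\Phi(\eta)+o(1))N$ integers $n\le N$.
\end{proof}

\emph{Questions.} Do (a) and (b) of Proposition~\ref{prop:barrier} hold for $E_K$ itself? We expect so. A proof along
the same lines needs \eqref{eq:weighted}, or something close to it, for all solutions of \eqref{eq:torsor}. The
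corresponding upper bound for $\sum_{n\le N}R_4(n)$ is posed as a problem in \cite[\S1]{ET}. We cannot even show that
$E_K(N)\gg N$ for $K=\lfloor(\log N)^{100}\rfloor$.

Can the exponent $3/4$ for fixed $K$ be increased? The extra patterns are of no use for prime $n$, and our weight $W$ is
a square of the kind considered in the barrier of \cite[\S11]{Try}. So the present method gives no reason to expect it.

\end{document}
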